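\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{R\mathcal{H}\kern-1pt\mathit{om}}

\begin{document}
\title[Minimal generators for moduli of one-dimensional sheaves]{A short proof of minimal generation for the moduli of one-dimensional sheaves on $\BP^2$}
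\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pi and Shen showed that the cohomology ring of the moduli space of stable 1-dimensional sheaves of degree $d$ on $\BP^2$ has $3d-7$ tautological generators, with no relations up to degree $d-2$. We give a short proof. Generation is reduced to two recurrences for a quadratic polynomial. Freeness follows by induction, by adding a line to a sheaf, and requires no knowledge of Betti numbers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
All varieties and stacks are over $\BC$. A 1-dimensional sheaf $F$ on $\BP^2$ has \emph{type} $(d,\chi)$ if $c_1(F)=dH$ and $\chi(F)=\chi$, where $H$ is the hyperplane class. Its slope is $\mu(F)=\chi/d$. When $d$ and $\chi$ are coprime, Le Potier \cite{LeP} proved that the stable sheaves of this type are parametrized by a smooth irreducible projective variety $M_{d,\chi}$, whose dimension is $d^2+1$. There is a universal sheaf $\BF$ on $\BP^2\times M_{d,\chi}$ \cite[Theorem 4.6.5]{HL}.

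Write $A^k(-)=H^{2k}(-,\BQ)$. The ring $A^*(M_{d,\chi})$ is the whole rational cohomology of $M_{d,\chi}$, and also its rational Chow ring (Proposition \ref{prop:diag}). The purpose of this note is to give a simpler proof of the theorem of Pi and Shen \cite{PS} on the generators of this ring. In its short form, the theorem reads as follows.

\begin{thm}[\cite{PS}]\label{thm0}
Let $d\geq 3$ and $\gcd(d,\chi)=1$. The least $k$ for which $A^{\leq k}(M_{d,\chi})$ generates the algebra $A^*(M_{d,\chi})$ is $k=d-2$.
\end{thm}

\subsection{Tautological generators}
We denote by $\pi$ any projection $\BP^2\times T\to T$, and we omit pullbacks along projections. Set
\[
\ch^\alpha(\BF)=e^{\alpha}\,\ch(\BF),\qquad
c_k(j)=\pi_*\big(H^j\cdot\ch^\alpha_{k+1}(\BF)\big)\in A^{k+j-1}(M_{d,\chi}),
\]
where $\alpha\in A^1(\BP^2\times M_{d,\chi})$ is the unique class for which $c_1(0)=c_1(1)=0$; see Section \ref{sec:norm}. The full statement is the following.

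\begin{thm}[\cite{PS}]\label{thm1}
Let $d\geq 3$ and $\gcd(d,\chi)=1$. Consider the $3d-7$ classes
\begin{equation}\label{gens}
\begin{gathered}
c_0(2),\ c_2(0)\in A^1(M_{d,\chi}),\\
c_{m-1}(2),\ c_m(1),\ c_{m+1}(0)\in A^m(M_{d,\chi}),\qquad 2\leq m\leq d-2.
\end{gathered}
\end{equation}
\begin{enumerate}
\item[(a)] They generate $A^*(M_{d,\chi})$ as a $\BQ$-algebra.
\item[(b)] They satisfy no nonzero polynomial relation of degree $\leq d-2$.
\end{enumerate}
\end{thm}

Thus the classes \eqref{gens} form a basis of $A^{>0}/(A^{>0})^2$. This gives Theorem \ref{thm0}, and shows that no smaller set generates.

Both parts are proved using line bundles on lines. For (a), we encode a linear form on the indecomposables of degree $m\geq d-1$ as a polynomial of degree $\leq 2$ in one variable. Extensions with lines impose recurrences on this polynomial, and their only solution is zero. For (b), we note that a relation of degree $\leq d-2$ continues to hold for mildly unstable sheaves. Hence it holds for sums $G\oplus\CO_L$ and $G\oplus\CO_L(-1)$, where $L$ is a line and $G$ is semistable of degree $d-1$. By induction the relation, as a polynomial, is then invariant under certain translations of its variables, and this forces it to vanish.

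\subsection{Relation to earlier work}
The main simplification is in (b). In \cite{PS}, this part is deduced from (a) and the values of the Betti numbers. Those come from Yuan's comparison of $M_{d,\chi}$ with a Hilbert scheme of points \cite{Y1}, the $\chi$-independence theorem and a dimension estimate of Maulik--Shen \cite{MS}, and G\"ottsche's formula \cite{Go}. The same Betti numbers were later obtained through the perverse filtration by Pi--Shen--Si--Zhang \cite{PSSZ}, and through Gromov--Witten theory by Guo--Wu \cite{GW}. Our proof of (b) uses none of these results and is independent of (a). Its geometric input is the usual dimension count for extensions of sheaves.

We have not seen this inductive argument elsewhere, but it has clear precedents. Comparing the semistable locus with a larger smooth stack is the method of Atiyah--Bott \cite{AB}, and codimension estimates of this kind for 1-dimensional sheaves are used in \cite{Y1,Y2}. Testing the independence of tautological classes on direct sums is familiar for bundles on curves; see for example \cite{HS}. The algebra $\BD$ of Section \ref{sec:free} is the descendent algebra, which Kononov--Lim--Moreira--Pi \cite{KLMP} use, together with the non-coprime stacks of lower degree, to construct relations.

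For (a), the geometry is that of \cite{PS}: the vector bundles of Lemma \ref{lem:bundle} are, up to duality and a twist, the ones Pi and Shen introduced to obtain relations of Mumford type. What changes is the calculation. Two recurrences replace their expansion by Newton's identities and the four tables of coefficients drawn from it, and $d=3$ needs no separate treatment. Like \cite{PS}, we start from the diagonal argument of Ellingsrud--Str{\o}mme \cite{ES} and Beauville \cite{Beau}, which we include. No result of \cite{PS} is assumed.

\section{Tautological classes and the diagonal}

\subsection{Normalization}\label{sec:norm}
Let $\CF$ be a flat family of sheaves of type $(d,\chi)$ over a smooth variety or a smooth quotient stack $T$. In the second case, cohomology means equivariant cohomology. We define classes $x_{m,i}(\CF)\in A^m(T)$ by
\[
\ch(\CF)=\sum_{m\geq 0}\sum_{i=0}^2 x_{m,i}(\CF)\,H^i.
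\]
They are additive in $\CF$. By Riemann--Roch, the terms with $m=0$ add up to $dH+(\chi-\frac32 d)H^2$.

Now let $M=M_{d,\chi}$ with $\gcd(d,\chi)=1$, and write $\alpha=\rho H+\delta$ with $\rho\in\BQ$ and $\delta\in A^1(M)$. Then
\[
c_1(0)=\chi-\tfrac32 d+\rho d,\qquad
c_1(1)=x_{1,1}(\BF)+\rho\, x_{1,0}(\BF)+d\,\delta,
\]
so exactly one $\alpha$ makes both vanish. We fix this $\alpha$. For $m\geq1$, the component of $\ch^\alpha(\BF)$ in $A^*(\BP^2)\otimes A^m(M)$ is
\begin{equation}\label{comp}
c_{m-1}(2)+c_m(1)H+c_{m+1}(0)H^2.
\end{equation}

We will use two standard formulas. First, for 1-dimensional sheaves $F,G$ of degrees $d_F,d_G$, Riemann--Roch and Serre duality give
\begin{equation}\label{RR}
\chi(F,G)=-d_Fd_G,\qquad \Ext^2(F,G)=\Hom(G,F(-3))^\vee.
\end{equation}
Second, let $V$ be a $K$-theory class of rank $r\in\BZ$ and let $t$ be a rational divisor class. Multiplying $\ch(V)$ by $e^t$ changes the total Chern class $c(V)$ into
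\begin{equation}\label{twist}
\sum_{i\geq 0}c_i(V)(1+t)^{r-i}.
\end{equation}
In particular, when $r\geq 0$ it leaves $c_{r+1}(V)$ unchanged.

\subsection{The diagonal}
The next result is due to Ellingsrud--Str{\o}mme and Beauville \cite{ES,Beau}. The use of \eqref{twist} to allow a rational twist follows Markman \cite{Mar}; the resulting formula for the diagonal also appears in \cite{Zhao}.

\begin{prop}\label{prop:diag}
The classes $c_k(j)$ generate $H^*(M,\BQ)$, and the cycle class map $\mathrm{CH}^*(M)_\BQ\to H^*(M,\BQ)$ is an isomorphism.
\end{prop}

\begin{proof}
The definitions of Section \ref{sec:norm} make sense in the rational Chow ring, where we work first. Let $\BF_1,\BF_2$ be the two pullbacks of $\BF$ to $\BP^2\times M\times M$. For $F,G\in M$ we have $\Ext^2(F,G)=0$ by \eqref{RR} and stability. So $R\pi_*\RHom(\BF_1,\BF_2)$ is represented by a map of vector bundles $K^0\to K^1$, and $K=K^1-K^0$ has rank $d^2$. The kernel of this map at $(F,G)$ is $\Hom(F,G)$. It is nonzero exactly on the diagonal $\Delta$, which has the expected codimension $d^2+1$. By the Porteous formula \cite[Theorem 14.4]{Ful}, $c_{d^2+1}(K)$ is a positive multiple of $[\Delta]$.

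Let $\delta_1,\delta_2$ be the two pullbacks of $\delta$. Grothendieck--Riemann--Roch gives
\[
e^{\delta_2-\delta_1}\ch(K)=-\pi_*\big(\ch^\alpha(\BF_1)^\vee\cdot\ch^\alpha(\BF_2)\cdot\td(\BP^2)\big),
\]
where $\vee$ acts by $(-1)^k$ in codimension $k$. The twist does not affect $c_{d^2+1}(K)$. Hence $[\Delta]=\sum_l u_l\times v_l$, where $u_l,v_l$ are polynomials in the $c_k(j)$. Every Chow class or cohomology class $\gamma$ therefore satisfies $\gamma=\sum_l(\int_M\gamma u_l)\,v_l$, which proves both claims.
\end{proof}

\section{Tautological relations}\label{sec:rel}

\subsection{Overview}
In this section we prove Theorem \ref{thm1} (a). Replacing $\BF$ by $\BF(1)$ and $\alpha$ by $\alpha-H$ identifies $M_{d,\chi}$ with $M_{d,\chi+d}$ and preserves the $c_k(j)$. So we assume $0<\chi<d$.

By Proposition \ref{prop:diag}, the classes \eqref{gens} generate $A^*(M)$ in degrees $\leq d-2$. It remains to show that every class of higher degree is a sum of products of classes of lower degree. We prove this in the dual form.

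\begin{prop}\label{prop:indec}
Let $m\geq d-1$. If a linear form $\lambda\colon A^m(M)\to\BQ$ vanishes on all products of two classes of positive degree, then $\lambda=0$.
\end{prop}

\subsection{Relations from lines}
Let $\check\BP^2$ be the dual plane and $\beta$ its hyperplane class. The universal line $Z\subset\BP^2\times\check\BP^2$ is a divisor of class $H+\beta$. For $n\in\BZ$, let $V_n$ be the $K$-theory class of $R\pi_*(\BF(n))$ on $M$. It has rank $\chi+nd$.

\begin{lem}\label{lem:bundle}
For $n\in\{0,-1,-2\}$, the class $E_n=V_{n+1}-V_n\otimes\CO_{\check\BP^2}(-1)$ on $M\times\check\BP^2$ is represented by a vector bundle of rank $d$.
\end{lem}

\begin{proof}
The resolution $0\to\CO(-n-1,0)\to\CO(-n,1)\to\CO_Z(-n,1)\to0$ shows that $-E_n$ is the class of $R\pi_*\RHom(\CO_Z(-n,1),\BF)$. The fiber of this complex at $(F,L)$ computes $\Ext^*(\CO_L(-n),F)$. Since $0<\mu(F)<1$, we have
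\[
\mu(\CO_L(-n-3))=-2-n<\mu(F)<1-n=\mu(\CO_L(-n)).
\]
By stability and \eqref{RR}, $\Hom$ and $\Ext^2$ vanish and $\Ext^1$ has dimension $d$. So the complex is a vector bundle of rank $d$ placed in degree $1$.
\end{proof}

Let $\lambda$ be as in Proposition \ref{prop:indec}. The hypothesis says that there is a homomorphism of graded rings
\[
\varphi\colon A^*(M)\to\BQ[\epsilon]/(\epsilon^2),\qquad \deg\epsilon=m,
\]
with $\varphi(\gamma)=\lambda(\gamma)\epsilon$ for $\gamma\in A^m(M)$. Put $v=\sum_i\lambda(x_{m,i}(\BF))H^i$. Modulo products, the $m$-th Chern class equals $(-1)^{m-1}(m-1)!\,\ch_m$. Hence Grothendieck--Riemann--Roch gives
\[
\lambda(c_m(V_n))=(-1)^{m-1}(m-1)!\int_{\BP^2}e^{nH}\,v\,\td(\BP^2)=:q(\chi+nd),
\]
where $q$ is a polynomial of degree $\leq2$.

\emph{It suffices to prove that $q=0$.} Indeed, in that case $v=0$, because the classes $e^{nH}\td(\BP^2)$ span $A^*(\BP^2)$. As $m\geq2$ we have $\varphi(\delta)=0$, so $\lambda$ sends \eqref{comp} to $e^{\rho H}v=0$. Then $\lambda=0$ by Proposition \ref{prop:diag}.

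Write $r=\chi+nd$. By \eqref{twist}, the map $\varphi\otimes\mathrm{id}$ sends $c(E_n)$ to
\[
\frac{1+q(r+d)\epsilon}{(1-\beta)^r+q(r)\epsilon\,(1-\beta)^{r-m}}
=\frac{1}{(1-\beta)^{r}}+\epsilon\left(\frac{q(r+d)}{(1-\beta)^{r}}-\frac{q(r)}{(1-\beta)^{r+m}}\right).
\]
For $r\in\{\chi,\chi-d,\chi-2d\}$, Lemma \ref{lem:bundle} shows that the coefficient of $\epsilon\beta^j$ vanishes when $m+j>d$. Taking $j=1$ and $j=2$, we obtain for these three values of $r$ the recurrences
\begin{align}
r\,q(r+d)&=(r+m)\,q(r) &&\text{if } m\geq d,\label{rec1}\\
r(r+1)\,q(r+d)&=(r+m)(r+m+1)\,q(r) &&\text{if } m\geq d-1.\label{rec2}
\end{align}

\subsection{Solving the recurrences}
We treat the two ranges of $m$ in turn.

\subsubsection*{Step 1: $m\geq d$}
Multiply \eqref{rec1} by $r+m+1$ and subtract \eqref{rec2}. The result is $mr\,q(r+d)=0$. None of the three values of $r$ is zero, so $q$ has three roots, and $q=0$.

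\subsubsection*{Step 2: $m=d-1$}
Put $a=\chi$ and $b=d-\chi$. These positive integers are distinct, since they are coprime and $d\geq3$. For $r=-b$, equation \eqref{rec2} reads $b(b-1)q(a)=a(a-1)q(-b)$. As $a$ and $b$ are not both $1$, there is $\kappa\in\BQ$ with
\[
q(a)=\kappa\,a(a-1),\qquad q(-b)=\kappa\,b(b-1).
\]
For $r=a$ and $r=-b-d$, equation \eqref{rec2} then gives
\begin{align*}
q(a+d)&=\kappa\,\frac{a-1}{a+1}(a+d)(a+d-1),\\
q(-b-d)&=\kappa\,\frac{b-1}{b+1}(b+d)(b+d-1).
\end{align*}
Since $(a+d)(a+d-1)=(a+1)(3a+2b-2)+(d-1)(d-2)$, and likewise with $a$ and $b$ exchanged, we find
\begin{align*}
q(a+d)-3q(a)&=\kappa\Big(2(a-1)(b-1)+(d-1)(d-2)\frac{a-1}{a+1}\Big),\\
q(-b-d)-3q(-b)&=\kappa\Big(2(a-1)(b-1)+(d-1)(d-2)\frac{b-1}{b+1}\Big).
\end{align*}
The left-hand sides are equal, because $-b-d,\,-b,\,a,\,a+d$ is an arithmetic progression and the third difference of $q$ vanishes. As $a\neq b$ and $d\geq3$, this forces $\kappa=0$. So $q$ has four roots, and $q=0$.

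This proves Proposition \ref{prop:indec}, and with it Theorem \ref{thm1} (a).\qed

\section{Freeness and further remarks}\label{sec:free}

\subsection{Mildly unstable sheaves}
For the induction we must allow arbitrary pairs $(d,\chi)$ with $d\geq1$. Let $\FM_{d,\chi}$ be the stack of semistable sheaves of type $(d,\chi)$. It is nonempty, as it contains line bundles on smooth curves.

Let $\FX_{d,\chi}$ be the stack of pure sheaves of type $(d,\chi)$ whose Harder--Narasimhan slopes all lie in $[0,2]$. This condition is open in flat families, by openness of purity and semicontinuity of the Harder--Narasimhan polygon; see \cite[Section 2.3]{HL} and \cite{Nit}. Only finitely many Harder--Narasimhan types occur, and semistable sheaves of a given type form a bounded family \cite[Theorem 3.3.7]{HL}. Thus $\FX_{d,\chi}$ is the quotient stack of an open subset of a Quot scheme by a general linear group.

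\begin{lem}\label{lem:extend}
Let $0\leq\chi\leq2d$. The restriction $A^k(\FX_{d,\chi})\to A^k(\FM_{d,\chi})$ is injective for $k\leq d-2$.
\end{lem}

\begin{proof}
If all Harder--Narasimhan slopes of $F$ and $G$ lie in $[0,2]$, then those of $F(-3)$ are negative, so $\Hom(G,F(-3))=0$. By \eqref{RR},
\[
\Ext^2(F,G)=0,\qquad \dim\Ext^1(F,G)-\dim\Hom(F,G)=d_Fd_G.
\]
Taking $F=G$ shows that $\FX_{d,\chi}$ is smooth of pure dimension $d^2$.

If $F\in\FX_{d,\chi}$ is not semistable, the first step of its Harder--Narasimhan filtration gives an exact sequence
\[
0\to F'\to F\to F''\to0,\qquad F'\in\FX_{d',\chi'},\quad F''\in\FX_{d'',\chi''},
\]
with $d',d''\geq1$ and finitely many possible types. The stack of such sequences maps to $\FX_{d',\chi'}\times\FX_{d'',\chi''}$ with fibers $[\Ext^1(F'',F')/\Hom(F'',F')]$. Its dimension is therefore
\[
(d')^2+(d'')^2+d'd''=d^2-d'd''\leq d^2-(d-1).
\]
Its map to $\FX_{d,\chi}$ is representable, since an automorphism of the sequence is determined by its effect on $F$. So the image satisfies the same bound, and the complement of $\FM_{d,\chi}$ has codimension $\geq d-1$ in the smooth stack $\FX_{d,\chi}$. Cohomology with supports in this complement vanishes in degrees $<2(d-1)$, and the lemma follows.
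\end{proof}

\subsection{Freeness}
Consider the graded polynomial ring
\[
\BD=\BQ[\,x_{m,i}: m\geq1,\ 0\leq i\leq2\,],\qquad \deg x_{m,i}=m.
\]
For $f\in\BD$ and a family $\CF$ over $T$, let $f(\CF)\in A^*(T)$ be the value of $f$ at the classes $x_{m,i}(\CF)$. We say that $f$ \emph{vanishes on} a stack of sheaves if its value on the universal family is zero.

\begin{prop}\label{prop:free}
Let $\chi\in\BZ$, and let $f\in\BD$ be homogeneous of degree $k\leq d-2$. If $f$ vanishes on $\FM_{d,\chi}$, then $f=0$.
\end{prop}

\begin{proof}
We use induction on $k$, for all $(d,\chi)$ at once. The case $k=0$ holds because $\FM_{d,\chi}$ is nonempty. Let $k\geq1$. Tensoring with $\CO_{\BP^2}(1)$ acts on $(x_{m,0},x_{m,1},x_{m,2})$ by an invertible linear substitution, so we may assume $0<\chi\leq d$. By Lemma \ref{lem:extend}, $f$ vanishes on $\FX_{d,\chi}$.

Let $B=\check\BP^2\times\BP^k$, with hyperplane classes $\beta$ and $z$. For $s\in\{0,1\}$, the family $\CL_s=\CO_Z(-s,0)\boxtimes\CO_{\BP^k}(1)$ over $B$ has fibers $\CO_L(-s)$, of type $(1,1-s)$, and
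\begin{equation}\label{chL}
\ch(\CL_s)=e^{z}e^{-sH}-e^{z-\beta}e^{-(s+1)H}.
\end{equation}
Fix $s$ and put $y_{m,i}=x_{m,i}(\CL_s)\in A^m(B)$. In $\BD\otimes A^*(B)$ we expand
\[
f(x+y)=f(x)+\sum_{\gamma\neq1}f_\gamma(x)\,\gamma,
\]
where $\gamma$ runs over the basis of $A^*(B)$ given by the nonzero monomials in $\beta$ and $z$. Each $f_\gamma\in\BD$ is homogeneous of degree at most $k-1\leq(d-1)-2$.

Let $\CG$ be the universal family over $\FM'=\FM_{d-1,\chi-1+s}$. Its members have slope in $[0,2]$, because $0\leq\chi-1+s\leq d\leq2(d-1)$. Hence $\CG\oplus\CL_s$ defines a morphism $\FM'\times B\to\FX_{d,\chi}$, and
\[
0=f(\CG\oplus\CL_s)=f(\CG)+\sum_{\gamma\neq1}f_\gamma(\CG)\,\gamma
\quad\text{in } A^*(\FM')\otimes A^*(B).
\]
So each $f_\gamma$ vanishes on $\FM'$, and is zero by induction. In other words,
\[
f(x+y)=f(x)\quad\text{in }\BD\otimes A^*(B).
\]

Iterating this identity gives $f(x+Ny)=f(x)$ for all integers $N\geq0$. The left-hand side is a polynomial in $N$, so its linear term $\sum_{m,i}y_{m,i}\,\partial f/\partial x_{m,i}$ is zero. Taking the component in $\BD\otimes A^m(B)$, we get
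\begin{equation}\label{deriv}
\sum_{i=0}^2y_{m,i}\frac{\partial f}{\partial x_{m,i}}=0,\qquad 1\leq m\leq k.
\end{equation}
Let $D_m\colon A^*(\BP^2)\to\BD$ be the linear map with $D_m(H^i)=\partial f/\partial x_{m,i}$. By \eqref{chL}, equation \eqref{deriv} says that
\[
z^m\,D_m(e^{-sH})=(z-\beta)^m\,D_m(e^{-(s+1)H}).
\]
The classes $z^m$ and $(z-\beta)^m$ are linearly independent for $1\leq m\leq k$, so both values of $D_m$ are zero. Using $s=0$ and $s=1$, we see that $D_m$ kills $1$, $e^{-H}$ and $e^{-2H}$, which form a basis of $A^*(\BP^2)$. Thus all partial derivatives of $f$ vanish. Since $f$ has positive degree, $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (b)]
Let $\gcd(d,\chi)=1$. Then every semistable sheaf is stable, and every family of them is a pullback of $\BF$ twisted by a line bundle from the base. So $\FM_{d,\chi}\simeq M_{d,\chi}\times B\mathbb{G}_m$, and the universal family $\CU$ is the tensor product of $\BF$ with the universal line bundle. Let $\zeta$ be the first Chern class of this line bundle, and put $u=\zeta-\delta$. Then
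\[
\ch(\CU)=e^{\zeta}\,\ch(\BF)=e^{u-\rho H}\,\ch^\alpha(\BF).
\]
By \eqref{comp}, each $x_{m,i}(\CU)$ with $m\leq d-2$ is a polynomial in $u$ and the classes \eqref{gens}.

Fix $k\leq d-2$, and let $\BD^k$ be the degree $k$ part of $\BD$. By Proposition \ref{prop:free}, the monomials of degree $k$ in $u$ and the classes \eqref{gens} span a space of dimension at least $\dim\BD^k$. But the number of these monomials is exactly $\dim\BD^k$, since $u$ and \eqref{gens} together consist of three classes in each degree $1,\dots,d-2$. So the monomials are linearly independent. In particular this holds for those not involving $u$, which is the assertion.
\end{proof}

\subsection{Betti numbers}
The Betti numbers that serve as an input in \cite{PS} are now a consequence. Counting monomials in \eqref{gens} gives
\[
\sum_{k\geq0}b_{2k}(M_{d,\chi})\,t^k\equiv(1-t)\prod_{m\geq1}\frac1{(1-t^m)^3}\pmod{t^{d-1}}
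\]
for all $d\geq3$ and all $\chi$ coprime to $d$. The series on the right begins $1+2t+6t^2+13t^3+29t^4+\cdots$. This recovers Yuan's stabilization result \cite{Y1}. Yuan has also shown that the classes \eqref{gens} have no relation in degree $d-1$ \cite{Y2}, as was conjectured in \cite{PS}. That statement goes beyond Theorem \ref{thm1}, and we do not reprove it.

\end{document}
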